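\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CT}{\mathcal T}
\newcommand{\pal}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Uniform approximation of quasi-periodic potentials by theta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, for a Baire generic vector of frequencies, every real continuous quasi-periodic function is a limit of finite-gap KdV potentials with the same frequencies, uniformly on the whole line. The number of frequencies and the size of the function are arbitrary, and nothing is assumed about the spectrum of its Schr\"odinger operator.
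\end{abstract}

\section{Introduction}

Fix a set
$$
\sigma=[\beta_0,\infty)\setminus\bigcup_{j=1}^g(\alpha_j,\beta_j),\qquad \beta_0<\alpha_1<\beta_1<\dots<\alpha_g<\beta_g .
$$
We call the $\beta_j$ its lower edges and the $\alpha_j$ its upper edges. The real finite-gap potentials $u$ for which $H=-\pal_x^2+u$ has spectrum $\sigma$ form a $g$-dimensional torus $\CT=\CT(\sigma)$, see \cite{DMN}. A point of $\CT$ is specified by the Dirichlet eigenvalues $\mu_j\in[\alpha_j,\beta_j]$ at $x=0$ together with signs $\varsigma_j=\pm1$, and
\begin{equation}\label{trace}
u(0)=\beta_0+\sum_{j=1}^g(\alpha_j+\beta_j-2\mu_j).
\end{equation}
Let $h(E,B)$ be the harmonic measure of $B\subset\sigma$ in $\C\setminus\sigma$, and put $\sigma_j=\sigma\cap[\beta_j,\infty)$. The Abel map, written as in \cite{SY},
\begin{equation}\label{abel}
z_j=-\frac12\sum_{k=1}^g\varsigma_k\,h(\mu_k,\sigma_j)\mod 1,\qquad j=1,\dots,g,
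\end{equation}
identifies $\CT$ with $\T^g=\R^g/\Z^g$. We fix the convention for the signs so that translation by $x$ becomes $z\mapsto z+xN$, where $N_j$ is the integrated density of states in the $j$-th gap. The potential with coordinates $z$ is given by the Its--Matveev formula
$$
u_z(x)={\rm const}-2\pal_x^2\log\theta(xN+z+z_0),
$$
where $\theta$ is the theta-function of the hyperelliptic curve branched at the edges and at infinity.

We say that $F:\T^d\to\R$ is a \emph{finite-gap function with frequency $\omega\in\R^d$} if
$$
F(\xi)=u_{K\xi+z}(0),\qquad K\omega=N,
$$
for some $\sigma$, some $z\in\T^g$ and some integer $g\times d$ matrix $K$. In this case $x\mapsto F(\xi+x\omega)$ belongs to $\CT(\sigma)$ for every $\xi$. All potentials below are real, and $\|\cdot\|$ applied to a function is the supremum norm.

\begin{theorem}\label{main}
Let $F\in C(\T^d)$ and $\varepsilon>0$. For every $\omega$ in an open dense subset of $\R^d$ there is a finite-gap function $\tilde F$ with frequency $\omega$ such that $\|F-\tilde F\|<\varepsilon$.
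\end{theorem}

\begin{cor}\label{generic}
There is a dense $G_\delta$ set $\mathcal G_d\subset\R^d$ with the following property. For any $\omega\in\mathcal G_d$, $F\in C(\T^d)$ and $\varepsilon>0$ there is a smooth real hyperelliptic curve such that
$$
\sup_{x\in\R}\left|F(x\omega)-c+2\pal_x^2\log\theta(xN+z)\right|<\varepsilon
$$
for suitable $c$ and $z$, and all the $N_j$ are integer combinations of $\omega_1,\dots,\omega_d$.
\end{cor}

\begin{cor}\label{kdv}
Let $\omega\in\mathcal G_d$. For a dense set of $F\in C(\T^d)$ the operator $-\pal_x^2+F(x\omega)$ has purely absolutely continuous spectrum with finitely many gaps, and the KdV hierarchy has a global quasi-periodic solution with initial value $F(x\omega)$. The tau-function of this solution is a theta-function times the exponential of a quadratic polynomial.
\end{cor}

\begin{remark}
Dubrovin \cite{D} proved that theta-functions approximate every KdV tau-function in the topology of formal series. Approximation on the whole line is a different matter, since it requires an exact match of frequencies. For periodic potentials it was established by Marchenko and Ostrovskii \cite{MO}. Beyond the periodic and limit-periodic cases, the results known to us concern reflectionless potentials whose spectrum has sufficiently small or well separated gaps \cite{L,SY,GY}. These include small analytic potentials with Diophantine frequencies \cite{DGL}. There the approximation is obtained by closing all but finitely many gaps. This method does not apply to a general $F$: for $d\ge2$ and rationally independent frequencies, a generic $F$ produces no absolutely continuous spectrum at all \cite{DL}.
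\end{remark}

\begin{remark}
The vectors $\omega$ produced by the proof are extremely well approximated by rational directions. We do not prove density for a prescribed $\omega$, for instance a Diophantine one.
\end{remark}

The difficulty is already visible for a rational direction $\omega$. Each potential $F(\xi+x\omega)$ is then periodic and can be approximated by a finite-gap one. However, its spectral curve depends on $\xi$, while a quasi-periodic potential has only one curve. The next statement allows us to make the curve constant, one coordinate of $\xi$ at a time.

\begin{theorem}\label{disl}
Let $u_\xi$, $\xi\in\T^k$, be a continuous family of $P$-periodic finite-gap potentials with a common spectrum. Suppose that, for some $t\in\R$ and $\delta>0$,
$$
\|u_\xi(\cdot+t)-u_\xi\|\le\delta\quad\text{for all }\xi .
$$
Then for every large integer $n$ there is a continuous family $v_\xi$ of finite-gap potentials with a common spectrum and with period $L=nP+t$ such that
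$$
|v_\xi(x)-u_\xi(x)|\le5\delta\quad\text{for }|x|\le L/2 .
$$
\end{theorem}

It is essential that the constant does not depend on the spectrum, whose bands may be much shorter than $\delta$. Once the curve is constant, the phases have to be made linear in $\xi$.

\begin{theorem}\label{lin}
Let $z:\T^d\to\CT(\sigma)$ be a continuous map with $z(\xi+x\omega_*)=z(\xi)+xN$, and let $\varepsilon>0$. Then $\omega_*$ lies in the closure of an open set of vectors $\omega$ for which the function $\xi\mapsto u_{z(\xi)}(0)$ is within $\varepsilon$ of a finite-gap function with frequency $\omega$.
\end{theorem}

To prove Theorem \ref{disl} we join $u_\xi(\cdot+t)$ on the left to $u_\xi$ on the right. The eigenvalues created by the junction move with $\xi$. Those near an edge can be replaced by fixed ones at the price of small solitons far to the left. We add a constant to the potential outside a large interval and increase it step by step. The edges then pass through all the energies where eigenvalues occur, and each eigenvalue is fixed as an edge goes by. Next we make the modulus of the reflection coefficient independent of $\xi$. The family then lies in a single orbit of the KdV flows, and these flows can be transplanted to a periodic potential.

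Several tools are borrowed. The positive quadratic form used in Lemma \ref{compare} is the basis of the scattering theory of Volberg and Yuditskii \cite{VY}. Concatenating shifted copies of a periodic potential is a device of Avila \cite{A}. Correcting a projective solution at a single energy, when its winding number allows it, comes from Avila, Bochi and Damanik \cite{ABD}. Flows generated by the diagonal Green function were exploited by Killip and Vi\c san \cite{KV}.

\section{Proofs}

In Sections \ref{s1}--\ref{s6} the set $\sigma$ is the common spectrum in Theorem \ref{disl}, so all elements of $\CT$ are $P$-periodic. Families are continuous and have a compact parameter space. Limits and estimates are uniform in the parameter.

\subsection{Scattering data}\label{s1}

Let $\Gamma$ be the union of the two banks of $\sigma$. It is a smooth curve with local coordinate $\pm\sqrt{|E-e|}$ at an edge $e$. Write $G(x;E)$ for the diagonal of the resolvent kernel. For $u\in\CT$ let $\psi(x,E)$ be the Bloch solution that decays at $+\infty$ when $E\notin\sigma$. We normalize it by $\psi(0)=1$ on $\Gamma$ and by $\psi(0)^2+\psi'(0)^2=1$ on $\R\setminus\sigma$. It equals $e^{ipx}$ times a periodic function, where the quasi-momentum $p$ is a local coordinate on $\Gamma$ that increases along the upper bank. Statements about smoothness at the edges are understood after moving the origin, locally in the parameter, so that no Dirichlet eigenvalue lies at an edge.

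Call a smooth potential $W$ \emph{regular}, with limits $u^\pm\in\CT$, if $W-u^\pm$ is of Schwartz class at $\pm\infty$ and no edge admits a nonzero solution bounded on $\R$. Let $\phi$ be its Jost solution, asymptotic at $+\infty$ to the Bloch solution $\psi$ of $u^+$. The \emph{data} of $W$ are $u^+$, the right reflection coefficient $R$, the finitely many eigenvalues $\lambda_i\notin\sigma$, and their weights $\gamma_i=\left(\int\phi(x,\lambda_i)^2dx\right)^{-1}$. They satisfy the following condition.

\medskip\noindent
(D) \ $R$ is a Schwartz function on $\Gamma$ with conjugate values on the two banks. Away from the edges $|R|<1$. At an edge $e$ we have $R(e)=-1$ and $1-|R|^2\asymp|E-e|$.
\medskip

Put $d\nu=|G(0;E)|\,dE/2\pi$, computed for $u^+$. The potential is recovered from the Marchenko equation:
\begin{gather}
\Omega(x,y)=2\re\int_\sigma R\,\psi(x)\psi(y)\,d\nu+\sum_i\gamma_i\psi(x,\lambda_i)\psi(y,\lambda_i),\label{kernel}\\
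\mathcal K(x,y)+\Omega(x,y)+\int_x^\infty\mathcal K(x,s)\Omega(s,y)\,ds=0\quad(y\ge x),\qquad W=u^+-2\pal_x\mathcal K(x,x).\notag
\end{gather}
The operator $1+\Omega$ is positive and invertible on each $L^2(a,\infty)$. Therefore, if the kernels converge in the Schwartz topology on $[a,\infty)^2$, the potentials converge uniformly on $[a,\infty)$.

For a bounded set $B\subset\sigma$ let $e_x\in L^2(\R)$ be the kernel of the spectral projection $1_B(H)$ with one variable equal to $x$. Put $\rho_x(B)=\|e_x\|_{2}^2+\|\pal_xe_x\|_{2}^2$.

\begin{lemma}\label{scat}
{\rm(a)} Any $u^+\in\CT$, any $R$ satisfying {\rm(D)}, and any distinct real $\lambda_i\notin\sigma$ with weights $\gamma_i>0$ are the data of a unique regular potential. Continuous families of data correspond to families with $u^\pm$ continuous and $W-u^\pm$ continuous in the Schwartz topology at $\pm\infty$. We call these families regular.

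{\rm(b)} The coordinates $z^\pm$ of $u^\pm$ satisfy
\begin{equation}\label{constraint}
z^--z^+=\sum_iA(\lambda_i)+\int_\sigma\log(1-|R|^2)\,\varpi\mod\Z^g .
\end{equation}
Here $A_j(\lambda)=\pm h(\lambda,\sigma_j)$, and $\varpi_j/dE$ is a fixed nonzero multiple of the normal derivative of $h(\cdot,\sigma_j)$.

{\rm(c)} For a regular family and $B\subset\sigma\cap(-\infty,E_*]$ we have $\rho_x(B)\le C|B|^{1/2}$ for all $x$. For all sufficiently negative $x$ this holds with $C$ depending only on $\sigma$ and $E_*$.
\end{lemma}

\begin{proof}
Let $g_\pm$ be the functions $G(0;\cdot)$ of $u^\pm$. We use the characterization of scattering data in \cite{BET}. In the absence of bounded solutions at the edges it says the following. A collection $R_\pm,T_\pm,\lambda_i,\gamma_i^\pm$ comes from a unique potential with $(1+x^2)(W-u^\pm)$ integrable at $\pm\infty$ if and only if:
\begin{itemize}
\item[I.] It is conjugate symmetric, $1-|R_\pm|^2=|T_\pm|^2g_\pm/g_\mp$, $\bar R_+T_++R_-\bar T_+=0$, and $T_\pm-1$, $R_\pm$ are $O(|E|^{-1/2})$.
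\item[II.] The function $D=-1/(T_+g_+)=-1/(T_-g_-)$ is meromorphic in $\C\setminus\sigma$, real on the real axis, and continuous and nonzero on $\Gamma$. After the poles of the two Jost solutions are cleared, it is holomorphic with simple zeros exactly at the $\lambda_i$, and its derivative there fixes $\gamma_i^+\gamma_i^-$.
\item[III.] $R_\pm$ are continuous and equal $-1$ at the edges.
\item[IV.] The two Marchenko kernels satisfy decay bounds corresponding to the second moment.
\end{itemize}
By I and II we must have $|D|^{-2}=|g_+g_-|(1-|R|^2)$ on $\sigma$. So $\log|D|+\frac12\log|g_+g_-|$ is the harmonic function with boundary values $-\frac12\log(1-|R|^2)$ and with logarithmic singularities of weight $1$ at the $\lambda_i$ and of weight $\pm\frac12$ at the Dirichlet eigenvalues of $u^\pm$. It defines a single-valued $D$ exactly when its fluxes into the bounded bands lie in $2\pi\Z$. By Green's formula and \eqref{abel} this is \eqref{constraint}; cf.\ \cite{MT}.

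Given the data, define $u^-$ by \eqref{constraint}, then $D$, and then the left data by I and II. Condition (D) makes $|D|$ smooth and positive on $\Gamma$, so $D$ is smooth there and $R_-$ satisfies (D). Integration by parts in $p$ shows that both Marchenko kernels decay rapidly with all derivatives. Thus I--IV hold, and the two Marchenko equations show that $W$ is regular and depends continuously on the data. The converse follows from the Volterra equations for the Jost solutions; see \cite{EGT} for the Schwartz class.

For (c) we use the Parseval identity. With $a=\int v\phi\,dx$ and $b=\int v\bar\phi\,dx$ it reads
\begin{equation}\label{parseval}
\|1_B(H)v\|_2^2=\int_B\left(|a|^2+|b|^2+2\re(Ra\bar b)\right)d\nu .
\end{equation}
It gives $\rho_x(B)\le4\int_B(|\phi|^2+|\phi'|^2)\,d\nu$, and the same bound holds with the left Jost solution. Each Jost solution is bounded on its own half-line and tends there to a Bloch solution. Finally, $(|\psi|^2+|\psi'|^2)\,d\nu\le C\dist(E,\pal\sigma)^{-1/2}dE$ uniformly on $\CT$.
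\end{proof}

Note that $A(\lambda)\to0$ modulo $\Z^g$ as $\lambda$ tends to an edge. Near the edges we always take the small representative.

The normal derivative of a nonconstant combination of the $h(\cdot,\sigma_j)$ has total integral zero, so it takes both signs. Hence the vectors $\varpi/dE$ positively span $\R^g$. We can therefore fix smooth functions $\chi_l$ with disjoint compact supports in the interior of $\sigma$, and continuous functions $0\le t_l(v)\le C|v|$, such that
\begin{equation}\label{bumps}
Q_v=\sum_lt_l(v)\chi_l^2\quad\text{satisfies}\quad\int Q_v\,\varpi=v\quad\text{for all }v\in\R^g .
\end{equation}

\subsection{Small changes of the potential}\label{s2}

\begin{lemma}\label{compare}
Let the data of regular potentials $W$ and $\tilde W$ differ only in the reflection coefficient, and only on a bounded set $B$. Suppose that
\begin{equation}\label{Lam}
|\tilde R-R|\le\Lambda\left(1-\max(|R|,|\tilde R|)\right).
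\end{equation}
Then $|\tilde W(x)-W(x)|\le C(\Lambda)\left(\rho_x(B)+\rho_x(B)^2\right)$, where $\rho_x$ refers to $W$ and $C(\Lambda)\to0$ as $\Lambda\to0$.
\end{lemma}

\begin{proof}
On a right half-line the Marchenko equation says that $(1+\mathcal K)(1+\Omega)(1+\mathcal K)^*=1$. So the triangular operator $1+\mathcal N=(1+\tilde{\mathcal K})(1+\mathcal K)^{-1}$ solves the Marchenko equation with kernel
$$
S(x,y)=2\re\int_B(\tilde R-R)\,\phi(x)\phi(y)\,d\nu ,
$$
and $\tilde W-W=-2\pal_x\mathcal N(x,x)$. By \eqref{parseval} and \eqref{Lam}, the operator $S$ on $L^2(\R)$ satisfies
$$
S=1_B(H)\,S\,1_B(H),\qquad\|S\|\le\Lambda,\qquad1+S\ge(1+\Lambda)^{-1}.
$$
Let $\Pi$ be the projection onto $L^2(x,\infty)$. Solving the Marchenko equation gives $\mathcal N(x,x)=-\langle Me_x,e_x\rangle$, where
$$
M=(1+S\Pi)^{-1}S=S-S\Pi(1+\Pi S\Pi)^{-1}\Pi S,\qquad\|M\|\le\Lambda+\Lambda^2(1+\Lambda).
$$
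The $x$-derivative of $1_B(H)\Pi1_B(H)$ is $-e_x\otimes e_x$. Hence
$$
\pal_x\mathcal N(x,x)=-2\langle Me_x,\pal_xe_x\rangle-\langle Me_x,e_x\rangle^2 .\qedhere
$$
\end{proof}

\begin{lemma}\label{rad}
Let $W_\xi$ be a regular family and $B$ a compact subset of the interior of $\sigma$. Let $R_\xi(E,\zeta)$ be a family of functions smooth in $E$ and holomorphic near $|\zeta|\le1$. Suppose that $R_\xi(E,\zeta)=R_\xi(E)$ if $\zeta=0$ or $E\notin B$, and that \eqref{Lam} holds for $\tilde R=R_\xi(E,\zeta)$, $|\zeta|=1$. Define $W^Y_\xi$ by replacing $R_\xi$ on the upper bank with $R_\xi(E,e^{iYE})$. Then, as $Y\to+\infty$:

{\rm(a)} the Marchenko kernels converge to that of $W_\xi$ on every $[a,\infty)^2$;

{\rm(b)} $\limsup\|W^Y_\xi-W_\xi\|\le C'(\Lambda)|B|^{1/2}$, where $C'$ depends only on $\Lambda$, $\sigma$ and an upper bound for $B$, and tends to $0$ with $\Lambda$;

{\rm(c)} the integral in \eqref{constraint} tends to the average of $\int\log(1-|R_\xi(E,\zeta)|^2)\,\varpi$ over $|\zeta|=1$.
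\end{lemma}

\begin{proof}
Expand in powers $\zeta^m$, $m\ge1$. The change of \eqref{kernel} is a sum of integrals with phases $mYE+p(E)(x+y)$. For $x,y\ge a$ and large $Y$ their derivatives are at least $c(mY+|x|+|y|)$. This gives (a). Part (b) follows from Lemmas \ref{scat}(c) and \ref{compare} on a left half-line, and from (a) on its complement. Part (c) is the Riemann--Lebesgue lemma.
\end{proof}

\begin{lemma}\label{sol}
For every $\eta>0$ there are $\kappa,w,\ell>0$ with the following property. Let $W$ be regular, and let $\lambda\notin\sigma$ be a real number within $w$ of $\sigma$. Let $\tilde W$ be obtained by giving $\lambda$ a new positive weight, the old weight being zero if $\lambda$ was not an eigenvalue. If $W$ is within $\kappa$ of an element of $\CT$ on $[x-\ell,x+\ell]$, then $|\tilde W(x)-W(x)|\le\eta$.
\end{lemma}

\begin{proof}
If the weight changes by $c\ne0$, the Marchenko equation gives the double commutation formula
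\begin{equation}\label{darboux}
\tilde W-W=-2\pal_x^2\log|J|=\frac{4\phi\phi'}{J}+\frac{2\phi^4}{J^2},\qquad J=\frac1c+\int_x^\infty\phi(s,\lambda)^2ds .
\end{equation}
For $c>0$ we have $J\ge\int_x^\infty\phi^2$. For $c<0$ positivity of the new weight gives $|J|\ge\int_{-\infty}^x\phi^2$.

For a potential in $\CT$, no nonzero solution at an edge is square integrable on a half-line. By compactness there is an $\ell$ such that $\phi(x)^2+\phi'(x)^2$ is an arbitrarily small multiple of both $\int_x^{x+\ell}\phi^2$ and $\int_{x-\ell}^x\phi^2$, for all such real solutions $\phi$. This persists under small changes of the potential and of the energy.
\end{proof}

We will apply these two operations many times in succession. The errors do not add up, for the following reason.

\begin{remark}\label{noacc}
Suppose that a regular family is changed in finitely many steps, each depending on a parameter. Assume that in the limit of this parameter the change tends to zero on every right half-line and its norm has upper limit at most $\eta_1$. Assume also that all the left limits stay within $\eta_2$ of the original one. Then the parameters can be chosen successively so that the total change exceeds $\eta_1+\eta_2$ by as little as we wish. Indeed, before each step choose $a$ so that both the original and the current potential are very close to their left limits on $(-\infty,a]$. Then make the step very small on $[a,\infty)$.
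\end{remark}

\subsection{Eigenvalues near the edges}\label{s3}

From now on $\xi\in\T^k$. The point of the next lemma is that $w$ does not depend on the family or on the number of its eigenvalues.

\begin{lemma}\label{freeze}
For every $\eta>0$ there is $w=w(\eta,\sigma,k)>0$ with the following property. Let $W_\xi$ be a regular family. Let $I\subset\R\setminus\sigma$ be a finite union of open intervals lying within $w$ of $\sigma$, whose endpoints are not eigenvalues of any $W_\xi$. Then for any $X$ and $\eta'>0$ there is a regular family $\tilde W_\xi$, with the same right limits and the same eigenvalues outside $I$, whose eigenvalues in $I$ do not depend on $\xi$, and such that
$$
\|\tilde W_\xi-W_\xi\|\le\eta,\qquad|\tilde W_\xi-W_\xi|\le\eta'\ \text{ on }[-X,\infty),\qquad|\tilde z^--z^-|\le\eta' .
$$
\end{lemma}

\begin{proof}
We may assume $\eta'\le\eta$. Starting from $\kappa_{2k}=\eta$ and using Lemma \ref{sol}, choose $\kappa_i\le\kappa_{i+1}/2$ for $i=2k-1,\dots,0$, and numbers $w,\ell$, so that closeness $2\kappa_i$ to $\CT$ guarantees a change of at most $\kappa_{i+1}/2$. We will decrease $w$ once more, depending only on $\kappa_0$, $\sigma$ and $k$. Increase $X$ so that $W_\xi$ is within $\kappa_0$ of its left limit for $x\le-X+2k\ell$.

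\emph{The new data.} Let $\lambda_1(\xi)<\dots<\lambda_n(\xi)$ be the eigenvalues in $I$, and let $m$ be large. Push the map $\lambda:\T^k\to\R^n$ into the $k$-skeleton of the cubical grid of mesh $1/m$. This gives a continuous map $\hat\lambda=\lambda+O(1/m)$ such that, for each $\xi$, at most $k$ of the $\hat\lambda_i(\xi)$ lie outside $m^{-1}\Z$. Let $E_1,\dots,E_J$ be the points of $m^{-1}\Z$ in a fixed compact neighbourhood, inside $I$, of the ranges of the $\lambda_i$. Put
$$
p_{ij}(\xi)=\left(1-m|\hat\lambda_i(\xi)-E_j|\right)_+,\qquad p_j=\sum_ip_{ij}.
$$
Then $\sum_jp_{ij}=1$. For large $m$ and given $j$, $\xi$, at most one $p_{ij}$ is nonzero.

Replace the eigenvalues $\lambda_i$ by all the points $E_j$, with weights
\begin{equation}\label{weights}
s_j+\sum_ip_{ij}(\xi)\gamma_i(\xi),\qquad s_j>0 .
\end{equation}
Modify the reflection coefficient successively, for $j=1,\dots,J$, by
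\begin{equation}\label{comp}
R\mapsto\frac{R+r\zeta}{1+\bar Rr\zeta},\qquad\zeta=e^{iY_jE},\qquad1-r^2=e^{-Q_v},\qquad v=(1-p_j(\xi))A(E_j).
\end{equation}
Here $r$ is the smooth real square root that has the sign of $\chi_l$ on the support of $\chi_l$. The map \eqref{comp} satisfies \eqref{Lam} with $\Lambda=O(|v|^{1/2})$. On average over $\zeta$ it adds $\log(1-r^2)$ to $\log(1-|R|^2)$, so in the limit it changes $z^-$ by $-v$.

The parameters are chosen in the order $m,s_1,Y_1,s_2,Y_2,\dots$, with $s_j$ small and $m$, $Y_j$ large. The new data are continuous in $\xi$ and define $\tilde W_\xi$. Their Marchenko kernel is as close as we wish to the old one on $[-X,\infty)^2$, which gives the estimate on $[-X,\infty)$. Up to an arbitrarily small error, the change of $z^-$ is
$$
\sum_jp_jA(E_j)-\sum_iA(\lambda_i)=O(1/m).
$$

\emph{The estimate for $x\le-X$.} Choose for each $i$ a point $E_{j(i)}$ nearest to $\hat\lambda_i(\xi)$, and let $S=\{j(1),\dots,j(n)\}$. The possible pairs $(\xi,S)$ form a compact set. We reach $\tilde W_\xi$ from $W_\xi$ in three stages.

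First move each $\lambda_i$ to $E_{j(i)}$, keeping its weight. By Lemma \ref{scat}(a) the change tends to zero as $m\to\infty$.

Next, for $j=1,\dots,J$, add $s_j$ to the weight of $E_j$ and then apply \eqref{comp}. The addition changes $z^-$ by $A(E_j)$ if $j\notin S$, and does not change it if $j\in S$. After $j$ such pairs of steps $z^-$ has moved, up to a small error, by
$$
\sum_{l\le j}\left(p_l(\xi)-1_S(l)\right)A(E_l).
$$
This sum has at most $2k$ nonzero terms. For small $w$ all the $A(E_l)$ are small. So all the intermediate left limits stay within $\kappa_0/4$ of the original one. By Lemmas \ref{rad} and \ref{sol}, each step also has upper limit at most $\kappa_0/4$ in norm. By Remark \ref{noacc} the resulting potential is within $\kappa_0$ of $W_\xi$.

Its data differ from those of $\tilde W_\xi$ in at most $2k$ of the weights \eqref{weights}. Change these one at a time. By induction, after $i$ changes the potential is within $\kappa_i$ of $W_\xi$ for $x\le-X+(2k-i)\ell$. Since $\kappa_{2k}=\eta$, the lemma follows.
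\end{proof}

\subsection{All the eigenvalues}\label{s4}

Let $u_\xi$, $t$, $\delta$ be as in Theorem \ref{disl}. We first show how to change the constant added at infinity without disturbing the eigenvalues that are already fixed.

\begin{lemma}\label{shift}
Let $s,s'\in[-2\delta,2\delta]$. Let $W_\xi$ be a family of smooth potentials such that $W_\xi-s$ is asymptotic to $u_\xi$ at $+\infty$ and to $u^-_\xi\in\CT$ at $-\infty$, with $|z^--z^+-tN|\le\eta'$. Let $C$ be a finite union of compact intervals disjoint from $\sigma+s''$ for all $s''$ between $s$ and $s'$. Suppose that the spectrum of $W_\xi$ in $C$ is independent of $\xi$ and avoids the endpoints.

Then there is a family $W'_\xi$ with the same spectrum in $C$ such that $W'_\xi-s'$ is regular with limits $u_\xi$ at $+\infty$ and $u_\xi(\cdot+t)$ at $-\infty$, and
$$
\|W'_\xi-u_\xi\|\le\max\left(\|W_\xi-u_\xi\|,3\delta\right)+\eta'' .
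$$
Here $\eta''$ can be made arbitrarily small by taking $\eta'$ small, depending only on $\sigma$.
\end{lemma}

\begin{proof}
\emph{New limits.} Keep $W_\xi$ for $|x|\le X$ and cut off its decaying parts on $X\le|x|\le X+1$. On $X+1\le|x|\le2X$ change the constant slowly from $s$ to $s'$. On the left part, also move the point of $\CT$ slowly along the short segment from $u^-_\xi$ to $u_\xi(\cdot+t)$. On every interval of length $\sqrt X$ the new potential is within $o(1)$ either of $W_\xi$ or of an element of some $\CT+s''$. A slowly varying partition of unity shows that, as $X\to\infty$, its spectrum in $C$ consists of simple eigenvalues which converge, with their eigenfunctions, to those of $W_\xi$.

Let $y_i$ be the normalized eigenfunctions of $W_\xi$ in $C$. Their squares are linearly independent: if $\tilde y_j$ is a second solution with Wronskian one, then $\int y_i^2(y_j\tilde y_j)'dx=\frac12\delta_{ij}$. So the matrix $\int\chi y_i^2y_j^2\,dx$ is invertible for a fixed wide cutoff $\chi$. By the implicit function theorem, a correction
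\begin{equation}\label{restore}
\chi\sum_ic_i(\xi)\,y_i^2
\end{equation}
restores the eigenvalues exactly. Its size is of the order of their displacement.

\emph{Regularity.} Subtract $s'$ from the potential and from $C$, and put $v=u_\xi(\cdot+t)$. For an edge $e$, let $l_e^+(x)\in\R P^1$ be the direction of the Cauchy data at $x$ of the solution bounded at $+\infty$. Let $l_e^-$ be the direction, at points of $P\Z$, of the periodic or antiperiodic solution for $v$. As functions of $\xi$ these two directions are homotopic. To see this, deform the potential on $[x,\infty)$ linearly to $u_\xi$ and then move $x$ to $t$.

Take a large $Y\in P\Z$ and a small $\epsilon>0$. On $[-Y-nP,-Y]$ replace $v$ by the periodic potential
$$
v-\epsilon+\sum_e\tau_eD_e .
$$
The sum is over the lower edges, and $D_e$ is the gradient, at $v-\epsilon$, of the discriminant at energy $e$. It is a nonzero multiple of $\prod_j(e+\epsilon-\mu_j(x))$. These $g+1$ functions are linearly independent, because the $x$-derivatives of the $g$ nonleading coefficients of $\prod_j(E-\mu_j(x))$ are KdV vector fields spanning the tangent space to $\CT$.

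For small $\tau$ the monodromy $M_e$ at a lower edge is elliptic. In a suitable angular coordinate on $\R P^1$ it is a rotation by an angle $a_e(\xi,\tau)$. The angles $a_e(\xi,0)$ do not depend on $\xi$, and $\tau\mapsto(a_e)$ is a local diffeomorphism. The requirement $M_e^nl_e^-\perp l_e^+(-Y)$ takes the form
$$
n\,a_e(\xi,\tau)=b_e(\xi,\tau)\mod\pi .
$$
By the homotopy above, $b_e$ has a continuous real lift. The lift and its $\tau$-derivatives can be taken bounded independently of $Y$, since the monodromy of $v$ at $e$ has a fixed direction. Let $m_e$ be an integer nearest to $na_e(\xi,0)/\pi$. For large $n$, independent of $Y$, the contraction principle gives a continuous solution $\tau(\xi)=O(1/n)$ of $a_e=(\pi m_e+b_e)/n$. Now no lower edge admits a bounded solution.

Treat the upper edges in the same way on an adjacent interval further to the left, using $v+\epsilon_1$ in place of $v-\epsilon$. There the monodromy at a lower edge is hyperbolic, and its two fixed directions lie on opposite sides of $l_e^-$ at distance $O(\sqrt{\epsilon_1})$. So its powers move $l_e^-$ by $O(\sqrt{\epsilon_1})$. For small $\epsilon_1$, the directions of the solutions bounded at $-\infty$ and at $+\infty$ now make an angle at $x=-Y$ that is bounded below, for all edges and uniformly in $\xi$ and $Y$. This remains true after smoothing the jumps of the potential on short intervals.

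For small $\epsilon$, $\epsilon_1$ these two insertions do not change the number of eigenvalues in $C$, and they move them by $O(e^{-cY})$. Restore the eigenvalues by \eqref{restore}. This moves $l_e^+(-Y)$ by $O(Y^2e^{-cY})$, so the family is regular for large $Y$. The norm estimate follows from the construction.
\end{proof}

\begin{lemma}\label{sweep}
For every $\eta'>0$ there is a family $W_\xi$ with $\|W_\xi-u_\xi\|\le4\delta$ such that $W_\xi-2\delta$ is regular, has right limit $u_\xi$, satisfies $|z^--z^+-tN|\le\eta'$, and has eigenvalues independent of $\xi$.
\end{lemma}

\begin{proof}
Choose $w$ so that $4\delta/w$ is an integer and $2w$ is admissible in Lemma \ref{freeze} for $\eta=\delta/2$. Let $a_0$ be a fixed number below $\inf u_\xi-5\delta-w$. For $s=-2\delta,-2\delta+w,\dots,2\delta$ we construct a family $W_\xi$ with $W_\xi-s$ regular. Say that gap $j$ is \emph{treated at level $s$} if $j=0$ or $\alpha_j+2\delta<\beta_j+s$. We require that for each treated gap there is a number $a_j<\beta_j+s$ such that
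\begin{itemize}
\item $\alpha_j+2\delta<a_j<\alpha_j+2\delta+w$ if $j\ge1$;
\item $a_j$ is never an eigenvalue, and the eigenvalues in $(a_j,\beta_j+s)$ do not depend on $\xi$.
\end{itemize}

Start with a smooth convex interpolation between $u_\xi(\cdot+t)$ for $x\le0$ and $u_\xi$ for $x\ge1$. Its spectrum is within $\delta$ of $\sigma$. For the gaps treated at level $-2\delta$ choose $a_j$ in the required range and $b_j\in(a_j,\beta_j-2\delta)$ within $w$ of $\beta_j-2\delta$. The set $C=\bigcup[a_j,b_j]$ contains no spectrum. Apply Lemma \ref{shift} with $s=0$, $s'=-2\delta$. Then apply Lemma \ref{freeze}, shifted by $s'$, to the intervals $(b_j,\beta_j+s')$. This gives the first level.

To pass from $s$ to $s'=s+w$, choose in each treated gap a point $b_j\in(a_j,\beta_j+s)$ within $w$ of $\beta_j+s$ and above all the eigenvalues in that gap. The set $C=\bigcup[a_j,b_j]$ is disjoint from $\sigma+s''$ for $s\le s''\le2\delta$. Apply Lemma \ref{shift}, and then Lemma \ref{freeze} to the intervals $(b_j,\beta_j+s')$, whose lengths are at most $2w$. If a gap becomes treated for the first time, take $a_j$ just below $\beta_j+s'$ and above all the eigenvalues in that gap. This is possible because the eigenvalues of a regular family stay away from the edges.

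At level $2\delta$ every gap is treated. The only eigenvalues that can still move lie in the intervals $(\alpha_j+2\delta,a_j)$, $j\ge1$. One more application of Lemma \ref{freeze} fixes them.

In each application of Lemma \ref{freeze} take $\eta'$ very small, and take $X$ so large that the potential is very close to its left limit for $x\le-X$. There the new potential differs from $u_\xi$ by at most $\delta+2\delta+\delta/2$ plus a small error, and elsewhere the change is small. The number of steps is fixed in advance, so the bound $4\delta$ holds throughout.
\end{proof}

\subsection{The modulus of the reflection coefficient}\label{s5}

\begin{lemma}\label{equal}
Let $W_\xi$ be a regular family with constant eigenvalues and with $|z^--z^+-tN|\le\eta'$. There is a regular family $\tilde W_\xi$ with the same right limits and eigenvalues such that
$$
\tilde z^--z^+=tN,\qquad\tilde R_\xi=r_*U_\xi,\qquad\|\tilde W_\xi-W_\xi\|\le\eta'' .
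$$
Here $r_*\ge0$ does not depend on $\xi$. Its support is a finite union of disjoint compact intervals, each containing at most one edge, and it is positive inside them. On each of these intervals $U_\xi$ is a continuous family of smooth unimodular functions. The number $\eta''$ can be made arbitrarily small by taking $\eta'$ small, depending only on $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{constraint} there is a constant $c_*\in\R^g$ within $\eta'$ of all the vectors $\int\log(1-|R_\xi|^2)\,\varpi$ such that the value $c_*$ of this integral gives $z^--z^+=tN$.

First cut off $R_\xi$ smoothly at a high energy. Next multiply it by $(|R_0|/|R_\xi|)^{\chi_0}$, where $R_0$ corresponds to $\xi=0$ and the cutoff $\chi_0$ equals $1$ near the edges. By (D), the second change satisfies \eqref{Lam} with a constant $\Lambda$ that stays bounded as the support of $\chi_0$ shrinks. By Lemmas \ref{scat} and \ref{compare}, both changes alter the potential and the integral arbitrarily little. We keep the notation $R_\xi$.

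Choose a compact interval in the interior of each of the $g+1$ bands, and let $B$ be their union. Take the intervals so large that $B$ contains the supports in \eqref{bumps}, that $|R_\xi|$ is positive and independent of $\xi$ between $B$ and the edges, and that $R_\xi=0$ above $B$. On $B$ define $r=r_v>0$ by
$$
\log(1-r^2)=-C_0-Q_v ,
$$
with $C_0$ so large that $r>|R_\xi|$ for all $\xi$ and $v$. By \eqref{bumps} there is a unique $v_0$ for which
\begin{equation}\label{neutral}
\int_B\log(1-\chi^2r_v^2)\,\varpi+\int_{\sigma\setminus B}\log(1-\chi^2|R_\xi|^2)\,\varpi=c_*
\end{equation}
holds with $\chi\equiv1$.

Divide each component of $B$ into $n$ equal intervals. Let $0\le\chi\le1$ be a smooth function which vanishes exactly on small closed neighbourhoods of all their endpoints and equals $1$ outside slightly larger ones. As these neighbourhoods shrink, replacing $R_\xi$ by $\chi R_\xi$ changes the potential arbitrarily little, by Lemmas \ref{scat}(c) and \ref{compare}. Also, by Brouwer's theorem, \eqref{neutral} has a solution $v$ tending to $v_0$.

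On the small intervals, one after another, apply Lemma \ref{rad} to
$$
R_\xi(E,\zeta)=\chi r\,\frac{r\zeta+R_\xi}{r+\bar R_\xi\zeta}.
$$
This equals $\chi R_\xi$ at $\zeta=0$ and has modulus $\chi r$ for $|\zeta|=1$. So the final reflection coefficient has the required form, and \eqref{neutral} gives $\tilde z^--z^+=tN$. The constant $\Lambda$ does not depend on $n$. Hence each step has upper limit $O(n^{-1/2})$ in norm.

It remains to control the intermediate left limits. Up to errors of arbitrarily small sum, each step adds to $z^-$ the integral of
$$
\left(\log(1-r_{v_0}^2)-\log(1-|R_\xi|^2)\right)\varpi
$$
over its interval. The integral over all of $B$ has length at most $2\eta'$. Number the intervals from left to right, and treat them by residue classes modulo a large integer $m$, one class after another. As $n\to\infty$, a whole class contributes $1/m$ of the total in the limit, and any part of a class contributes $O(1/m)$. So, choosing first $m$, then $n$ and then $\chi$, we keep all the partial sums below $3\eta'$. Remark \ref{noacc} completes the proof.
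\end{proof}

\subsection{Proof of Theorem \ref{disl}}\label{s6}

Let $f$ be a smooth real function on $\R$ that is holomorphic at infinity and vanishes there. An almost analytic extension gives $f(\lambda)=\int(\lambda-\zeta)^{-1}dm(\zeta)$, where $m$ has compact support in $\C$ and density $O(|\im\zeta|^\infty)$. For a bounded continuous potential $q$ put
$$
X_f(q)=\pal_x\int G(x;\zeta)\,dm(\zeta)=\pal_x\left[f(H)(x,x)\right].
$$
The resolvent identity and the Combes--Thomas estimate give, on bounded sets of potentials and for every $n$,
\begin{equation}\label{local}
|X_f(q)-X_f(\tilde q)|(x)\le C_n\int(1+|x-y|)^{-n}|q-\tilde q|(y)\,dy .
\end{equation}
So $\dot q=X_f(q)$ defines a local flow. The identity $G'''=4(q-\zeta)G'+2q'G$ shows that solutions at energy $E$ are carried to solutions by the Lax equation
\begin{equation}\label{lax}
\dot\psi=\mathcal B\psi'-\tfrac12\mathcal B'\psi,\qquad\mathcal B(x,E)=\frac12\int\frac{G(x;\zeta)}{\zeta-E}\,dm(\zeta).
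\end{equation}
In particular the flow preserves the spectrum of a periodic potential.

\begin{lemma}\label{flows}
On regular potentials with compactly supported $R$ the flow exists for all times. The limits $u^\pm$ move by the same flow, the eigenvalues are fixed, and $R$ is multiplied by a smooth unimodular function. Moreover:

{\rm(a)} Let $\vartheta$ be a smooth real compactly supported function on $\Gamma$ with opposite values on the two banks. Put $\Phi(\lambda)=4\int_\sigma\vartheta(E)(\lambda-E)^{-1}dE$, and let $f=\re\Phi$ on $\sigma$. Then the flow for time $\tau$ fixes $u^\pm$ and multiplies $R$ by $e^{2\pi i\tau\vartheta}$.

{\rm(b)} If $f$ is supported near one eigenvalue $\lambda_i$, the flow only multiplies $\gamma_i$ by $e^{\tau f(\lambda_i)/2}$.
\end{lemma}

\begin{proof}
By \eqref{local}, the potential and the function $\mathcal B$ differ from those of the evolving limits by rapidly decreasing terms. Hence \eqref{lax} carries Jost solutions to Jost solutions, provided the Bloch solutions are also normalized by transport along \eqref{lax}. In this normalization $R$ and the eigenvalues are constant. So are the weights, because $\frac{d}{d\tau}\int\phi^2=-2\int\mathcal B'\phi^2$, and $\int G'(x;\zeta)\phi^2dx=0$ expresses the constancy of the eigenvalue. Returning to the fixed normalization multiplies $R$ by a smooth unimodular function and the weights by positive numbers. These factors depend only on the orbit of $u^+$ and are continuous for all times. By Lemma \ref{scat} the potential stays regular and is bounded on bounded time intervals. So the flow is global.

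In (a) the boundary values of $\Phi$ are smooth on $\Gamma$. Their real part is the same on both banks, so it is a smooth function of $E\in\sigma$ and extends to an admissible $f$. For $u\in\CT$ the function $G$ is purely imaginary on $\sigma$. Therefore
$$
\frac1\pi\int_\sigma\frac{f(\lambda)\im G(x;\lambda)}{\lambda-E}\,d\lambda=\Phi(E)G(x;E).
$$
The right side is $O(|E|^{-3/2})$, so $f(H)(x,x)=0$ and $u$ is fixed. The same identity gives $\mathcal B=\frac12(\Phi-f)G=-2\pi i\vartheta G$ on the upper bank. Since $G\psi'-\frac12G'\psi=-\frac12\psi$, we get $\dot\psi=\pi i\vartheta\psi$. This proves (a).

In (b) we have $X_f=f(\lambda_i)\gamma_i\,\pal_x\phi^2$, and the derivative of \eqref{darboux} at $c=0$ is $2\pal_x\phi^2$.
\end{proof}

We use the following facts about smooth periodic potentials \cite{FM,KP}. For a fixed period and mean value there are global Birkhoff coordinates, consisting of one plane for each gap. They identify each Sobolev space homeomorphically with a weighted $\ell^2$ space, and isospectral sets with products of circles. A gap is closed exactly when the corresponding radius is zero. The action of a gap is $\frac2\pi\int\operatorname{arcosh}|\Delta/2|\,dE$, where $\Delta$ is the discriminant. Its gradient is $\frac2\pi\int G\,dE$. Hence the vector field
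\begin{equation}\label{action}
4\,\pal_x\int_{\rm gap}G(x;E)\,dE
\end{equation}
rotates one plane with period $1$ and fixes the others. On $\CT$ it is $\pm\pal/\pal z_j$.

Apply Lemma \ref{sweep}, subtract $2\delta$, and apply Lemma \ref{equal}. Denote the resulting regular family by $W_\xi$. Its limits are $u_\xi$ and $u_\xi(\cdot+t)$, and we may assume $\|W_\xi+2\delta-u_\xi\|\le\frac92\delta$. Cut off the decaying parts of $W_0$ on $L/4\le|x|\le L/3$ and extend it from $[-L/2,L/2]$ with period $L$. Since $L=nP+t$, this gives a smooth potential $q$, and
\begin{equation}\label{qW}
q-W_0=O(L^{-\infty})\quad\text{on }[-3L/4,3L/4].
\end{equation}

\emph{Step 1: a torus action.} Let $B_1,\dots,B_b$ be the components of $\operatorname{supp}r_*\cup\bigcup_{j\ge1}[\alpha_j,\beta_j]$ that do not contain $\beta_0$. Number them so that $B_j$ contains the $j$-th gap for $j\le g$. Choose cutoffs $\vartheta_a$ equal to $1$ near $B_a$, with supports disjoint from each other and from the component of $\beta_0$. Let $V_a=X_{f_a}$, where $f_a(\lambda)=4\,{\rm p.v.}\!\int\vartheta_a(E)(\lambda-E)^{-1}dE$. On periodic potentials $\re G=0$ in the bands, so
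\begin{equation}\label{Va}
V_a=4\,\pal_x\sum_{\rm gaps}\int_{\rm gap}\vartheta_a(E)\,G(x;E)\,dE .
\end{equation}
For $Z\in\R^b$ let $\Psi_Z$ be the composition of the flows of $V_1,\dots,V_b$ for the times $Z_1,\dots,Z_b$. On the isospectral set of $q$ define $\Psi^0_Z$ in the same way, keeping in \eqref{Va} only the gaps on which $\vartheta_a\equiv1$. By \eqref{action}, $\Psi^0_Z$ depends only on $Z$ modulo $\Z^b$.

We claim that the omitted terms are $O(L^{-\infty})$ at all isospectral potentials with a given bound on the norm. The omitted gaps meet the supports of the $\vartheta_a'$. On a fixed neighbourhood of these supports, inside $\sigma$, the potential $W_0$ has $R=0$. There its Jost solution is, up to $O(L^{-\infty})$, a Floquet solution for $q$, and the transfer matrices over one period are bounded. So
$$
\Delta(E)=2\cos\left(nPp(E)+p_0(E)\right)+O(L^{-\infty}),\qquad|\Delta'(E)|\le CL,
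$$
with a smooth $p_0$ independent of $n$. Hence the omitted gaps have length $O(L^{-\infty})$. There are $O(L)$ gaps and bands below any fixed energy. It follows that the density of states $dN$ gives mass at most $C(L|I|)^{1/2}$ to an interval $I$ in this neighbourhood. At bounded energies, the squared Cauchy data of a Floquet solution are bounded by a constant times its squared $L^2$ norm over a period. So the spectral measure at any point $x$ is at most $CL\,dN$. For $E$ in an omitted gap we obtain
$$
|\pal_xG(x;E)|\le CL^{3/2}\dist(E,\text{spectrum})^{-1/2}.
$$
Integration over the gaps proves the claim.

Now apply Gronwall's inequality with the weights $(1+|x-x_0|)^{-1}$, using \eqref{local} and \eqref{qW}. For bounded $Z$ we get
\begin{equation}\label{transplant}
\Psi^0_Zq-\Psi_ZW_0\to0\quad\text{uniformly on }[-2L/3,2L/3]\text{ as }n\to\infty .
\end{equation}
The bound on the periodic potential needed here is maintained along the way, by this estimate itself and by periodicity. In particular $\Psi_ZW_0$ also depends only on $Z$ modulo $\Z^b$.

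\emph{Step 2: the family lies in one orbit.} Choose continuous maps $Z_1,\dots,Z_g:\T^k\to\R/\Z$ so that the flows of $V_1,\dots,V_g$ carry $u_0$ to $u_\xi$. Applied to $W_0$, they give a regular family with right limit $u_\xi$ and reflection coefficient $r_*U'_\xi$.

For $a>g$, the ratio $U_\xi/U'_\xi$ on $\T^k\times B_a$ is homotopic to $e^{2\pi i\,k_a\cdot\xi}$ for some $k_a\in\Z^k$. Put $Z_a=k_a\cdot\xi$. By Lemma \ref{flows}(a), the flow of $V_a$ removes this winding. On the remaining intervals of $\operatorname{supp}r_*$ the ratio equals $1$ at the edge, so it has no winding. Consequently the reflection coefficients of $W_\xi$ and $\Psi_{Z(\xi)}W_0$ differ by a factor $e^{2\pi i\vartheta_\xi}$, where $\vartheta_\xi$ is continuous in $\xi\in\T^k$ and is smooth and odd on $\Gamma$ over $\operatorname{supp}r_*$. Extend $\vartheta_\xi$ to $\Gamma$ with these properties and with compact support. Lemma \ref{flows}(a) matches the reflection coefficients, and Lemma \ref{flows}(b) then matches the weights. Since the data determine the potential,
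$$
W_\xi=\exp(X_{\hat f_\xi})\exp(X_{f_\xi})\,\Psi_{Z(\xi)}W_0
$$
for two continuous families $f_\xi$, $\hat f_\xi$, $\xi\in\T^k$, which do not depend on $n$.

\emph{Step 3.} Put
$$
q_\xi=\exp(X_{\hat f_\xi})\exp(X_{f_\xi})\,\Psi^0_{Z(\xi)}q .
$$
This is a continuous family on $\T^k$ of $L$-periodic potentials, all isospectral to $q$. By \eqref{local} and \eqref{transplant}, $q_\xi-W_\xi\to0$ uniformly on $[-L/2,L/2]$. Fix a large $n$ and set all Birkhoff coordinates of sufficiently high index equal to zero. The isospectral set of $q$ is compact in $H^1$, so this changes the $q_\xi$ uniformly little. The resulting potentials are finite-gap and have a common spectrum. Adding $2\delta$ to them gives $v_\xi$. \qed

\subsection{Proof of Theorem \ref{lin}}

We may assume $g\ge1$. Write $z(\xi)=K\xi+\varphi(\xi)$ with an integer matrix $K$ and a continuous map $\varphi:\T^d\to\R^g$. Since $\varphi$ is bounded, $K\omega_*=N$ and $\varphi$ is constant along $\omega_*$. Fej\'er approximation reduces the theorem to the case where $\varphi$ is a trigonometric polynomial. All its modes $k$ satisfy $k\cdot\omega_*=0$. Let $D$ be $g$ times the number of nonzero modes. We will produce $\varphi$ as the accumulated phase shift of dilute trains of small solitons.

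\emph{Step 1: a sum of sawtooth functions.} Put $c(\lambda)=(h(\lambda,\sigma_j))_{j=1}^g$ and $S(y)=\frac12-\{y\}$. For small $\eta>0$ let $c_\eta$ be the supremum of $|c|$ on $(\beta_0-\eta,\beta_0)$. Then $c_\eta\to0$ as $\eta\to0$. The values of $c$ on this interval span $\R^g$. Indeed, a combination of the $h(\cdot,\sigma_j)$ that vanishes there also has zero normal derivative there, by symmetry, and so vanishes identically.

Let $a$ be a smooth function on $\R/\Z$ and $n>\|a'\|$ an integer. Let $y_1,\dots,y_n$ be the points where $ny+a(y)\in\Z$. Comparing slopes and jumps, we see that
$$
\sum_lS(y-y_l)=\lfloor ny+a(y)\rfloor-ny+{\rm const}.
$$
This differs from $a(y)+{\rm const}$ by at most $1$. Expand each real mode of $\varphi$ in a basis of vectors $c(\lambda)$ and apply this to the coefficients. We obtain points $\lambda_i\in(\beta_0-\eta,\beta_0)$, modes $k_i$, phases $y_i$ and a constant $\varphi_0$ with
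\begin{equation}\label{saw}
\Big|\varphi(\xi)-\varphi_0-\sum_{i=1}^Mc(\lambda_i)\,S(k_i\cdot\xi-y_i)\Big|\le2Dc_\eta .
\end{equation}
The factor $2$ leaves room to perturb the $\lambda_i$ so that they are distinct. There is a $\kappa>0$ such that, for each $\xi$, at most $D$ of the numbers $k_i\cdot\xi-y_i$ are within $\kappa$ of $\Z$. Choosing the signs of the modes beforehand, we may assume that $k_i\cdot v>0$ for all $i$ and all $v$ in some closed ball $V$.

\emph{Step 2: the curve.} By the comb parametrization \cite{MO,GY} there are sets $\sigma(N')$ with $g$ gaps and with values $N'$ of the density of states, depending continuously on $N'$ near $N$, with $\sigma(N)=\sigma$. One moves the slits of the comb and keeps their heights. For small $\tau>0$, and $s_i$ in a compact subset of $(0,\infty)$, put
$$
\tilde\sigma=\sigma(N')\cup\bigcup_ib_i,\qquad b_i=\left[\lambda_i,\ \lambda_i+e^{-1/(\tau s_i)}\right].
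$$
The Lyapunov exponent of $\tilde\sigma$ equals the Lyapunov exponent $\gamma$ of $\sigma(N')$ minus the Green potential of the new density of states on $\bigcup b_i$. It vanishes on $b_i$. Averaging over the equilibrium measure of $b_i$ shows that $b_i$ carries the mass $n_i=\tau s_i\gamma(\lambda_i)+o(\tau)$. The same representation shows that the values of the density of states in the $g$ old gaps are $\tilde N=N'+O(\tau)$.

So the map $(s,N')\mapsto(n/\tau,\tilde N)$ converges locally uniformly to a homeomorphism as $\tau\to0$. By Brouwer's theorem, for all small $\tau$ and all $v\in V$ we can solve
$$
n_i=k_i\cdot\omega,\qquad\tilde N=K\omega,\qquad\text{where }\omega=\omega_*+\tau v .
$$
These vectors $\omega$ fill a set whose interior has $\omega_*$ in its closure.

Let $\tilde h$ be the harmonic measure for $\tilde\sigma$. As coordinates on $\CT(\tilde\sigma)$ we use the coordinates $\tilde z_j$ from \eqref{abel} for the old gaps, together with $\Phi_i=\frac12\sum\varsigma\,\tilde h(\mu,b_i)$, the sum being over all $M+g$ Dirichlet eigenvalues. The $\Phi_i$ are differences of consecutive Abel coordinates, so translation moves $\Phi_i$ with speed $n_i$. Let $\tilde F(\xi)$ be the value at $x=0$ of the potential with
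$$
\tilde z=K\xi+\varphi_0,\qquad\Phi_i=k_i\cdot\xi-y_i .
$$
Then $\tilde F$ is a finite-gap function with frequency $\omega$.

\emph{Step 3: the estimate.} As $\tau\to0$, the function $\tilde h(\cdot,b_i)$ tends to zero outside any neighbourhood of $\lambda_i$. By the maximum principle, uniformly in $E$,
\begin{equation}\label{harm}
\tilde h(E,\tilde\sigma_j)=h(E,\sigma_j)-\sum_ic_j(\lambda_i)\,\tilde h(E,b_i)+o(1),
\end{equation}
where $\tilde\sigma_j$ is the part of $\tilde\sigma$ above the $j$-th old gap.

If $\dist(\Phi_i,\Z)\ge\kappa$, then one of the $M$ Dirichlet eigenvalues in the new gaps is within $o(1)$ of $\lambda_i$. This holds for all but $D$ indices. So, apart from at most $2D$ indices and $2D$ eigenvalues, there is exactly one such eigenvalue $(\mu,\varsigma)$ for each $i$, and $\dist(\Phi_i,\Z)\ge\kappa$. For it, with $a=\tilde h(\mu,b_i)\in[0,1]$, we have $\Phi_i=\frac12\varsigma a+o(1)$ modulo $1$. By \eqref{harm} it contributes to $\tilde z$ the vector
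$$
-\tfrac12\varsigma(1-a)\,c(\lambda_i)+o(1)=-c(\lambda_i)S(\Phi_i)+o(1).
$$
Each exceptional eigenvalue contributes at most $c_\eta+o(1)$. Let $z'$ be the Abel image, for $\sigma(N')$, of the $g$ Dirichlet eigenvalues in the old gaps. Using \eqref{saw} we find
$$
z'=\tilde z+\sum_ic(\lambda_i)S(\Phi_i)+O(Dc_\eta)+o(1)=z(\xi)+O(Dc_\eta)+o(1).
$$
The new gaps have total length at most $\eta+o(1)$. So \eqref{trace} gives $\tilde F(\xi)=u_{z'}(0)+O(\eta)+o(1)$. The number $D$ does not depend on $\eta$. Choosing first $\eta$ and then $\tau$ small, we obtain $|\tilde F(\xi)-u_{z(\xi)}(0)|<\varepsilon$ for all $\xi$. \qed

\subsection{Proof of Theorem \ref{main} and of the corollaries}

Fix a nonempty open set $O\subset\R^d$ and put $\delta_0=17^{-d}\varepsilon/2$. Choose $\kappa$ so that $F$ varies by at most $\delta_0$ over distances $2d\kappa$. Take $\omega_1\in O$ proportional to a primitive integer vector $b_1$ and such that its closed orbit is $\kappa$-dense in $\T^d$. Any rational vector close enough to one with rationally independent components will do. The projection of $\Z^d$ to $\omega_1^\perp$ is a lattice of covering radius at most $\kappa$, so it has a basis of vectors of length at most $d\kappa$. Lifting it, we get a basis $b_1,\dots,b_d$ of $\Z^d$ with $\dist(b_i,\R\omega_1)\le d\kappa$. Let $T_k\subset\T^d$ be the subtorus spanned by $b_1,\dots,b_k$.

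We construct by induction a vector $\omega_k\in O$ tangent to $T_k$ and as close to $\omega_1$ as we wish, a number $P_k>0$ with $P_k\omega_k\in\Z^d$, and a function $F_k\in C(T_k)$, such that
\begin{itemize}
\item $|F_k-F|\le\delta_k=17^k\delta_0$ on $T_k$;
\item the potentials $u_\xi(x)=F_k(\xi+x\omega_k)$, $\xi\in T_k$, are finite-gap and have a common spectrum.
\end{itemize}
For $k=1$ this is the density of finite-gap potentials among periodic ones \cite{MO}.

Suppose $F_k$ is constructed, $k<d$. Write $b_{k+1}=t\omega_k+v$ with $|v|\le2d\kappa$. On $\T^d$ translation by $t\omega_k$ equals translation by $-v$. Hence
$$
\|u_\xi(\cdot+t)-u_\xi\|\le2\delta_k+\delta_0\le3\delta_k .
$$
Theorem \ref{disl} gives a family $v_\xi$ of large period $L=nP_k+t$. Put $P_{k+1}=L$ and $\omega_{k+1}=\omega_k+v/L$. Then $L\omega_{k+1}=nP_k\omega_k+b_{k+1}$. Therefore $(\xi,x)\mapsto\xi+x\omega_{k+1}$ is an isomorphism of $T_k\times\R/L\Z$ onto $T_{k+1}$. Define
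$$
F_{k+1}(\xi+x\omega_{k+1})=v_\xi(x).
$$
For $|x|\le L/2$ the points $\xi+x\omega_{k+1}$ and $\xi+x\omega_k$ are within $|v|$ of each other. So $|F_{k+1}-F|\le15\delta_k+\delta_k+\delta_0\le\delta_{k+1}$, which completes the induction.

The function $F_d$ is within $\varepsilon/2$ of $F$ and has the form required in Theorem \ref{lin}, with $\omega_*=\omega_d\in O$. Hence $O$ contains a nonempty open set of frequencies for which $F$ is within $\varepsilon$ of a finite-gap function. As $O$ was arbitrary, Theorem \ref{main} follows.

To obtain Corollary \ref{generic}, intersect these open dense sets over a countable dense set of functions $F$ and over $\varepsilon=1,\frac12,\frac13,\dots$. Corollary \ref{kdv} follows, since finite-gap potentials have the properties listed there \cite{DMN,D}. \qed

\section{Examples}

\subsection{A sum of two cosines}

The substitution $u(x)\mapsto c^2u(cx)$ preserves the class of finite-gap potentials. So the set of frequencies for which finite-gap functions are dense is invariant under dilations. By Corollary \ref{generic} and the Kuratowski--Ulam theorem, it contains the direction $(1,\alpha)$ for a residual set of real $\alpha$. For each such $\alpha$ and \emph{every} real $\lambda$, the potential
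$$
\lambda\left(\cos x+\cos\alpha x\right)
$$
is a uniform limit on $\R$ of finite-gap potentials whose Fourier exponents lie in $\Z+\alpha\Z$.

For irrational $\alpha$ in this set, two opposite spectral types are dense in $C(\T^2)$. By \cite{DL} a generic function gives purely singular spectrum, and it is a uniform limit of functions giving purely absolutely continuous spectrum with finitely many gaps.

\subsection{A resonant frequency}

Some restriction on $\omega$ in Theorem \ref{main} is necessary. Take $\omega=(1,0)$ and $F(\xi)=\cos2\pi\xi_2$. If $\tilde F$ is a finite-gap function with this frequency, the periodic potentials $\tilde F(\cdot,\xi_2)$ are isospectral. Their mean value is then independent of $\xi_2$, and so $\|F-\tilde F\|\ge1$. We do not know whether any vector with rationally independent components has to be excluded.

\begin{thebibliography}{99}

\bibitem{A} A.~Avila, On the spectrum and Lyapunov exponent of limit periodic Schr\"odinger operators, Comm. Math. Phys. 288 (2009).

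\bibitem{ABD} A.~Avila, J.~Bochi, D.~Damanik, Opening gaps in the spectrum of strictly ergodic Schr\"odinger operators, J. Eur. Math. Soc. 14 (2012).

\bibitem{BET} A.~Boutet de Monvel, I.~Egorova, G.~Teschl, Inverse scattering theory for one-dimensional Schr\"odinger operators with steplike finite-gap potentials, J. Anal. Math. 106 (2008), 271--316.

\bibitem{DGL} D.~Damanik, M.~Goldstein, M.~Luki\'c, The spectrum of a Schr\"odinger operator with small quasi-periodic potential is homogeneous, J. Spectr. Theory 6 (2016).

\bibitem{DL} D.~Damanik, D.~Lenz, Absence of absolutely continuous spectrum for generic quasi-periodic Schr\"odinger operators on the real line, arXiv:1909.00378.

\bibitem{D} B.~Dubrovin, Approximating tau-functions by theta-functions, arXiv:1807.03377.

\bibitem{DMN} B.~Dubrovin, V.~Matveev, S.~Novikov, Non-linear equations of Korteweg--de Vries type, finite-zone linear operators, and Abelian varieties, Russian Math. Surveys 31:1 (1976).

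\bibitem{EGT} I.~Egorova, K.~Grunert, G.~Teschl, On the Cauchy problem for the Korteweg--de Vries equation with steplike finite-gap initial data I. Schwartz-type perturbations, Nonlinearity 22 (2009).

\bibitem{FM} H.~Flaschka, D.~McLaughlin, Canonically conjugate variables for the Korteweg--de Vries equation and the Toda lattice with periodic boundary conditions, Progr. Theoret. Phys. 55 (1976).

\bibitem{GY} F.~Gesztesy, P.~Yuditskii, Spectral properties of a class of reflectionless Schr\"odinger operators, J. Funct. Anal. 241 (2006).

\bibitem{KP} T.~Kappeler, J.~P\"oschel, \emph{KdV \& KAM}, Springer, 2003.

\bibitem{KV} R.~Killip, M.~Vi\c san, KdV is well-posed in $H^{-1}$, Ann. of Math. 190 (2019).

\bibitem{L} B.~Levitan, Approximation of infinite-zone potentials by finite-zone potentials, Math. USSR-Izv. 20 (1983), 55--87.

\bibitem{MO} V.~Marchenko, I.~Ostrovskii, A characterization of the spectrum of Hill's operator, Math. USSR-Sb. 26 (1975).

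\bibitem{MT} A.~Mikikits-Leitner, G.~Teschl, Trace formulas for Schr\"odinger operators in connection with scattering theory for finite-gap backgrounds, arXiv:0902.3917.

\bibitem{SY} M.~Sodin, P.~Yuditskii, Almost periodic Sturm--Liouville operators with Cantor homogeneous spectrum, Comment. Math. Helv. 70 (1995).

\bibitem{VY} A.~Volberg, P.~Yuditskii, On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length, Comm. Math. Phys. 226 (2002).

\end{thebibliography}
\end{document}
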